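\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\lessapprox}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The van der Corput property of shifted primes]{The van der Corput property of shifted primes with exponent $8/43$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are normed non-negative cosine polynomials with the spectrum in the set of shifted primes $p-1\le n$ and with the free coefficient $O(n^{-8/43+\varepsilon})$. The best exponent in the literature, due to Green, is $1/12$. Both results use the Riemann hypothesis for Dirichlet $L$-functions, which was recently proved. Our main tools are an energy bound for measures whose Fourier coefficients vanish at shifted primes, and bilinear estimates on average over such measures.
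\end{abstract}

\maketitle

\section{Introduction}

A set $\mathcal S$ of positive integers is a \emph{van der Corput set} if a real sequence $(x_j)$ is uniformly distributed mod $1$ whenever all the sequences $(x_{j+d}-x_j)$, $d\in\mathcal S$, are. Consider cosine polynomials
\[
T(x)=a_0+\sum_{d\in\mathcal S,\ d\le n}a_d\cos(2\pi dx),\qquad T(0)=1,\quad T\ge0,
\]
with real coefficients, and let $\gamma(n)$ be the infimum of $a_0$. Then $\mathcal S$ is a van der Corput set exactly when $\gamma(n)\to0$ (\cite{KM}, \cite[Chapter 2]{Mo}). Ruzsa and Montgomery asked for estimates of $\gamma$. In this paper $\mathcal S$ is the set of shifted primes $p-1$.

Slijep\v cevi\'c \cite{Sl} proved that $\gamma(n)\ll(\log n)^{-1+o(1)}$, and deduced the lower bound $n^{-1+o(1)}$ from a construction of Ruzsa. Green \cite{Gr} obtained a power saving $\gamma(n)\ll n^{-c}$, and Thorner and Zaman \cite{TZ} made his argument explicit with $c=10^{-18}$. Under the Riemann hypothesis for Dirichlet $L$-functions (GRH), Green showed that every $c<1/12$ is admissible (see \cite[Section 1]{Gr}, and \cite{GN} for another approach with a smaller exponent). GRH has since been established by Alp\"oge and Claude, with a formal verification; see the account by Banks \cite{Ba}. We use it in the following form: \emph{no Dirichlet $L$-function vanishes in $\re s>1/2$}. Our result is the following.

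\begin{theorem}\label{t:main}
For the set of shifted primes $p-1$ and every $\varepsilon>0$,
\[
\gamma(n)\ll_\varepsilon n^{-8/43+\varepsilon}.
\]
\end{theorem}

\textbf{Structure of the proof and its limitations.} By duality, we have to bound $\sigma(\{0\})$ for probability measures $\sigma$ on the circle whose Fourier coefficients vanish at the shifted primes up to $N$. We test $\sigma$ against an exponential sum over primes, with a weight composed of residue classes to moduli $d\le D$. The weight makes the main terms non-negative at rationals with denominators up to $D$. This device is due to Green \cite{Gr}, and Section 5 contains a version of it which can be truncated without any error.

Relative to the value at $0$, the remaining main terms cost $1/D$, and the pointwise error is $D^{1/2}N^{-1/4}$. Pointwise estimates thus stop at the exponent $1/6$. To go further we estimate the error on average over $\sigma$, as Vaughan \cite{Va} did over the multiples of a fixed frequency. Our major arcs (Section 3) depend on $\sigma$ and $d$. They are the structured sets on which $\sigma$ is concentrated, and there we use GRH in mean square. On the minor arcs (Section 4) we estimate bilinear sums by counting lattice points. Both estimates gain from the smallness of the energy of $\sigma$. In Section 6 we show that the energy is at most $N^{-10/43+\varepsilon}$. The proof is completed in Section 7.

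Square-root cancellation in the exponential sums would suggest the exponent $1/2$. We do not reach it, and the true order of $\gamma$ remains open. The value $8/43$ comes from products of four factors whose logarithms are in the ratio $12:12:12:7$. Four equal factors would stop our bilinear estimates at $3/16$.

\textbf{Applications.} By \cite[Section 2]{Gr}, the bound in Theorem \ref{t:main} also holds for the density of a subset of $\{1,\dots,n\}$ with no difference $p-1$. In Section 8 we deduce a bound for the discrepancy of a sequence whose differences along $p-1\le n$ are uniformly distributed.

\section{Measures and lattices}

Let $\T=\mathbf R/\Z$, $e(\theta)=\exp(2\pi i\theta)$, and let $\|\theta\|$ be the distance to the nearest integer. For real $N\ge2$ put
\[
Z=N^{1/43},\qquad w(x)=\max(0,1-x/N),\qquad v(\beta)=\sum_{x\ge1}w(x)e(x\beta).
\]
We write $A\la B$ or $A=\tilde O(B)$ if $A\ll_\varepsilon N^\varepsilon B$ for every $\varepsilon>0$, and $n\sim L$ for $L\le n<2L$. We freely use the divisor bound and its consequence $\sum_{u\le U}(u,k)\la U$ for $0<|k|\le N^{O(1)}$. Fix a Schwartz function $\Omega\ge0$ with $\Omega\ge1$ on $[-1,1]$, such that $\widehat\Omega(\xi)=\int\Omega(y)e(y\xi)\,dy$ is supported in $[-1,1]$. Poisson summation gives
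\begin{equation}\label{poisson}
\sum_{m\equiv m_0\md k}\Omega(m/M)e(m\phi)=\frac Mk\sum_{h\in\Z}e(hm_0/k)\,\widehat\Omega\big(M(\phi-h/k)\big).
\end{equation}

Put $\widehat\sigma(x)=\int e(x\theta)\,d\sigma(\theta)$. A probability measure $\sigma$ on $\T$ is \emph{admissible} if $\widehat\sigma(p-1)=0$ for all primes $p\le N$. Translates of admissible measures are admissible. The following duality is well known.

\begin{lemma}\label{l:dual}
If $N=n+1$ and $\delta>0$ exceeds $\sigma(\{0\})$ for all admissible $\sigma$, then $\gamma(n)\le\delta$.
\end{lemma}

\begin{proof}
Let $V$ be the real span of $\cos(2\pi(p-1)x)$, $p\le N$. Suppose $\delta+V$ does not meet the open convex set $\{u\in C(\T):u>0,\ u(0)>1\}$. A separating functional is then, after scaling, a probability measure which annihilates $V$ and has mass at least $\delta$ at $0$. Its symmetrization is admissible, a contradiction. So there is a common element $u$, and we take $T=u/u(0)$.
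\end{proof}

For a positive measure $\sigma$ and $1\le d\le N$, define the \emph{energy}
\[
\E_d(\sigma)=(\sigma\times\sigma)\{(\theta,\theta'):\|d(\theta-\theta')\|\le d/N\}.
\]
If $\T$ is cut into $\lceil10N\rceil$ equal arcs $I$, then
\begin{equation}\label{arcs}
\E_1(\sigma)\asymp\sum_I\sigma(I)^2\le(\sigma\times\sigma)\{\|\theta-\theta'\|\le1/(10N)\}.
\end{equation}
If $\sigma'$ is a complex measure with $|\sigma'|\le\sigma$, and $I$ is an interval of length $N$, then \eqref{poisson} gives
\begin{equation}\label{energy1}
\sum_{x\in I,\ x\equiv b\md d}|\widehat{\sigma'}(x)|^2\ll\frac Nd\,\E_d(\sigma).
\end{equation}
Conversely, the Fej\'er kernel of order $\lceil N/(10d)\rceil$ shows that
$\E_d(\sigma)\ll\frac dN\sum_{|x|\le N,\ d|x}|\widehat\sigma(x)|^2$.
So for a probability measure,
\begin{equation}\label{energy2}
\sum_{d\le D}\frac{\E_d(\sigma)}d\la\E_1(\sigma)+\frac DN.
\end{equation}

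We measure vectors in the supremum norm. If a lattice $\Gamma$ of rank $j\le3$ has successive minima $\lambda_i$, then $\prod\lambda_i\asymp\det\Gamma$, and the dual lattice $\Gamma^*$ has minima $\asymp1/\lambda_{j+1-i}$. The number $\Gamma(R)$ of points of norm at most $R$ is $\asymp\prod\max(1,R/\lambda_i)$. These are standard consequences of the theorems of Minkowski and Mahler (see \cite[Chapter VIII]{Ca}). Thus a lattice of rank two has $O(R/\lambda_1+R^2/\det\Gamma)$ non-zero points of norm at most $R$, and $O(R^2/\det\Gamma)$ if they are not all proportional. In rank three,
\begin{gather}
\Gamma(R)\ll\frac{R^2}{\lambda_1\lambda_2}+\frac{R^3}{\det\Gamma}\quad\text{if }\lambda_2\le R,\label{lat1}\\
\Gamma(R)\asymp\frac{R^3}{\det\Gamma}\,\Gamma^*\Big(\frac1{2R}\Big).\label{lat2}
\end{gather}

The \emph{height} of $\theta\in\T$ is
\[
H(\theta)=H(\theta;N)=\min_{q\ge1}\max(q,N\|q\theta\|).
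\]
It is the first minimum of the lattice $\{(q,N(q\theta-a)):q,a\in\Z\}$ of determinant $N$, so $H(\theta)\le\sqrt N$. The rectangle $[-\min(U,Y),\min(U,Y)]\times[-Y,Y]$ contains $O(Y/H(\theta))$ non-zero points of this lattice if they are proportional, and $O(UY/N)$ otherwise. Summing over dyadic $Y\le 2N$, we get for $1\le U\ll N$
\begin{equation}\label{vino}
\sum_{m\le U}\min\Big(\frac Nm,\frac1{\|m\theta\|}\Big)\la\frac N{H(\theta)}+U.
\end{equation}
Let $\mathcal R_d(\theta)$ be the largest value of $\min(N/m,\|m\theta\|^{-1})$ over positive multiples $m$ of $d$. Separating $m\le\sqrt{ND}$ from the larger $m$, we get for $D\le N$
\begin{equation}\label{Rsum}
\sum_{d\le D}\mathcal R_d(\theta)\la\frac N{H(\theta)}+\sqrt{ND}.
\end{equation}

Finally we define the weights. For an odd prime $p$, let $g_p(x)=0$ if $p|x$, and otherwise
\[
g_p(x)=\frac{p-1}{p+1}\big(1+3\cdot1_{x\equiv1\md p}-1_{x\equiv2\md p}\big)-1.
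\]
This function has mean zero. It is bounded by $3$, and by $2/p$ outside the classes $1$ and $2$. Let $g_d=\prod_{p|d}g_p$ for odd square-free $d$, and $g_d=0$ for other $d$. For $d\le N$, and for $|x|\le N^2$, $x\ne1,2$, we have
\begin{equation}\label{gbound}
\sum_{b\bmod d}|g_d(b)|\la1,\qquad \sum_{d\le N}|g_d(x)|\la\sum_{d\le N}\frac{(d,(x-1)(x-2))}{d}\la1.
\end{equation}

\section{The major arcs}

Besides the von Mangoldt function $\Lambda$, we need (for large $N$)
\[
\Lambda^\flat(x)=\frac1{c_0}\sum_{p\sim P,\ p|x}\Lambda(x/p)\log p,\qquad P=Z^{10},\quad c_0=\sum_{p\sim P}\frac{\log p}p\asymp1.
\]
Let $f$ be either $\Lambda$ or $\Lambda^\flat$, and put $\eta_f=0$ or $\eta_f=1/P$ respectively. The next lemma is our only use of GRH.

\begin{lemma}\label{l:grh}
Let $\chi$ be a character mod $k\le N^2$, and let $\delta_\chi$ be $1$ if $\chi$ is principal and $0$ otherwise. For $1\le T\le N$ and smooth $\phi$, with norms taken on $[0,N]$,
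\[
\sum_{x\ge1}(f(x)\chi(x)-\delta_\chi)w(x)\phi(x)\la T^{1/2}\Big(\|\phi\|_2+\frac NT\|\phi'\|_2\Big)+\delta_\chi\eta_fN\|\phi\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $u=w\phi$, with Mellin transform $\tilde u(s)$, which decays like $|s|^{-2}$ on vertical lines. The sum equals $\frac1{2\pi i}\int_{(2)}C(s)\tilde u(s)\,ds$, where $C(s)=\sum(f(x)\chi(x)-\delta_\chi)x^{-s}$. We move to the line $\re s=1/2+\varepsilon$. There, by Cauchy's inequality with the weight $1+|s|^2/T^2$ and Plancherel's theorem,
\[
\int|\tilde u(s)||s|^\varepsilon|ds|\ll N^{2\varepsilon}T^{1/2}\big(\|u\|_2+T^{-1}\|xu'\|_2\big).
\]
If $f=\Lambda$, then $C(s)=-\frac{L'}L(s,\chi)-\delta_\chi\zeta(s)$. By GRH this is holomorphic and $O((N|s|)^\varepsilon)$ for $\re s\ge1/2+\varepsilon$ (see \cite[Section 5.7]{IK}), and the claim follows.

If $f=\Lambda^\flat$, then $L'/L$ is multiplied by $B(s)=c_0^{-1}\sum_{p\sim P}\chi(p)p^{-s}\log p$. On our line, GRH gives $B(s)\ll(N|s|)^\varepsilon(1+\delta_\chi P^{1/2}/|s|)$. For principal $\chi$ this adds $\tilde O(P^{1/2}\|u\|_2)$, and there is a pole of $C$ at $1$ with the residue $B(1)-1\la1/P$. As $P^3\le N$, both contribute $\tilde O(N\|\phi\|_\infty/P)$.
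\end{proof}

For $(b,d)=1$ let
\[
S_{d,b}(\theta)=\sum_{x\ge1,\ x\equiv b\md d}f(x)w(x)e(x\theta).
\]
For a rational $\alpha$ with the reduced denominator $q^*$, let $\rho_{d,b}(\alpha)$ be the mean of $1_{x\equiv b\md d}e(\alpha x)$ over the units $x$ modulo any multiple of $[d,q^*]$. Evaluating it one prime at a time, we get $|\rho_{d,b}(\alpha)|\le1/\varphi([d,q^*])$. As $v(\beta)\ll\min(N,\|\beta\|^{-1})$,
\begin{equation}\label{mainbound}
\rho_{d,b}(\alpha)v(\beta)\la\mathcal R_d(\alpha+\beta).
\end{equation}

A \emph{$d$-packet of size $Q$} is a set
\[
\mathcal P_d(q,a,Q)=\{\theta\in\T:\|dq\theta-a/d\|\le dQ/N\},
\]
where $q,a$ are integers and $1\le q\le Q\le N$. Its points can be written as
\begin{equation}\label{rep}
\theta=\alpha+\beta,\qquad dq\alpha\equiv a/d\md1,\qquad|\beta|\le Q/(qN).
\end{equation}
We choose such a representation measurably. The proof below uses the simplest case of Postnikov's relation between additive and multiplicative characters.

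\begin{proposition}\label{p:packet}
Let $d\le\sqrt N$, and $d\le P$ if $f=\Lambda^\flat$. If $\sigma'$ is a complex measure of total variation $\|\sigma'\|$ on a $d$-packet of size $Q$, then
\[
\int\big(S_{d,b}(\theta)-\rho_{d,b}(\alpha)v(\beta)\big)\,d\sigma'\la\big(NQ\,\E_d(|\sigma'|)\big)^{1/2}+\frac{\eta_fN}d\|\sigma'\|.
\]
\end{proposition}

\begin{proof}
Let $k=d^2q$ and $T=Q/q$. The terms with $(x,k)>1$ contribute $\tilde O(1+\eta_fN/d)$ to $S_{d,b}$. We may omit them, since $N\E_d(|\sigma'|)\gg\|\sigma'\|^2$. The other $x$ lie in a coset $X$ of the subgroup $G_1=\{y\equiv1\md d\}$ of $(\Z/k\Z)^\times$. The subgroup $G_2=\{1+dqu:u\bmod d\}$ has index $J\le q$ in $G_1$, and $\xi(1+dqu)=e(abu/d)$ is a character of $G_2$. For every $\alpha$ as in \eqref{rep},
\[
e(\alpha xy)=e(\alpha x)\xi(y),\qquad x\in X,\ y\in G_2.
\]
Extend each of the $J$ characters of $G_1$ above $\xi$ to a character $\chi_i$ mod $k$, the trivial one (if present) to the principal character. The $\chi_i$ are orthonormal on $X$, and there $e(\alpha x)=\sum_ic_i(\alpha)\chi_i(x)$. Put $\phi_i(y)=\int c_i(\alpha)e(\beta y)\,d\sigma'$ for real $y$. Up to the omitted terms,
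\[
\int S_{d,b}\,d\sigma'=\sum_{i\le J}\frac1{\varphi(d)}\sum_{\psi\bmod d}\overline{\psi(b)}\sum_xf(x)\chi_i\psi(x)w(x)\phi_i(x).
\]
We apply Lemma \ref{l:grh}. The product $\chi_i\psi$ is principal only if both factors are. This gives the main term $\int\rho_{d,b}(\alpha)v(\beta)\,d\sigma'$ and the second error term. (If no $\chi_i$ is principal, then $\rho_{d,b}(\alpha)=0$.)

The set $X$ is equally distributed over $J$ of the $q$ classes $b+du$ mod $dq$, and any two values of $\alpha$ differ by a multiple of $1/(dq)$. Hence
\[
\sum_i|\phi_i(y)|^2=\frac1{|X|}\sum_{x\in X}\Big|\int e(\alpha x+\beta y)\,d\sigma'\Big|^2\le\frac1J\sum_{u\bmod q}\Big|\int e(\alpha(b+du)+\beta y)\,d\sigma'\Big|^2.
\]
Integrate against $\Omega(y/N)$ and open the square. Only the pairs with $d(\alpha-\alpha')\in\Z$ and $|\beta-\beta'|\le1/N$ remain, so
$\sum_i\|\phi_i\|_2^2\ll(q/J)N\E_d(|\sigma'|)$. The same holds for $(N/T)\phi_i'$, as $|\beta|\le T/N$. Cauchy's inequality in $i$ completes the proof.
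\end{proof}

By Dirichlet's theorem applied to $d^2\theta$, every $\theta$ lies in a $d$-packet of size $\sqrt N/d$. We take for $\sigma'$ a point mass, and use \eqref{mainbound} and \eqref{Rsum}, the latter with $r\theta$ and $N/r$ in place of $\theta$ and $N$. This gives, for $f=\Lambda$ and $rD\le\sqrt N$,
\begin{equation}\label{pointwise}
\sum_{d\le D}\max_{(b,rd)=1}|S_{rd,b}(\theta)|\la\frac N{rH(r\theta;N/r)}+N^{3/4}\Big(\frac Dr\Big)^{1/2}.
\end{equation}

For the rest of this section and in the next one, fix a probability measure $\sigma$ and numbers $\Phi,\tau$ with
\begin{equation}\label{standing}
N^{-1/2}\le\Phi\le\tau\le1,\qquad\E_1(\sigma)\le\tau.
\end{equation}
We define the \emph{major arcs} $\mathfrak M_d$, $d\le2Z^8$, greedily. Start from the empty set if $d=1$, and from $\mathfrak M_1$ otherwise. As long as some $d$-packet of size $Q$ has measure more than $\Phi Q$ outside the current set, add it. As $Q\ge1$, this stops, and the added packets have total size at most $1/\Phi$. A $1$-packet lies in a $d$-packet of the same size. So $\mathfrak M_d$ is covered by $d$-packets of total size at most $2/\Phi$. The \emph{minor arcs} $\mathfrak m_d=\T\setminus\mathfrak M_d\subset\mathfrak m_1$ satisfy
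\begin{equation}\label{light}
\sigma(\mathcal P\cap\mathfrak m_d)\le\Phi Q\quad\text{for every $d$-packet $\mathcal P$ of size }Q.
\end{equation}
Put
\[
S_d(\theta)=\sum_{x\ge1}f(x)g_d(x)w(x)e(x\theta)=\sum_{b\bmod d,\ (b,d)=1}g_d(b)S_{d,b}(\theta).
\]

\begin{corollary}\label{c:major}
For $1\le D\le Z^8$ and any Borel set $B\subset\T$,
\[
\sum_{d\le D}\int_{B\cap\mathfrak M_d}|S_d|\,d\sigma\la N\int_B\frac{d\sigma}H+D\Big(\frac{N\tau}\Phi\Big)^{1/2}+\eta_fN.
\]
\end{corollary}

\begin{proof}
Cut $B\cap\mathfrak M_d$ into disjoint parts, one in each covering packet. The energies $\E_d$ of the restrictions of $\sigma$ to the parts have sum at most $\E_d(\sigma)$. Apply Proposition \ref{p:packet} on each part, with the phase of $S_d$ absorbed in $\sigma'$. By \eqref{gbound}, \eqref{mainbound} and Cauchy's inequality, the $d$-th integral is
\[
\la\int_B\mathcal R_d\,d\sigma+\big(N\E_d(\sigma)/\Phi\big)^{1/2}+\eta_fN/d.
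\]
Now sum over $d$, using \eqref{Rsum} and $\sum_{d\le D}\E_d(\sigma)^{1/2}\la D\tau^{1/2}$, which follows from \eqref{energy2}.
\end{proof}

\section{The minor arcs}

Let $H_d(\theta,\theta')$ be the least size of a $d$-packet containing $\theta$ and $\theta'$.

\begin{lemma}\label{l:pairs}
We have
\[
\iint_{\mathfrak m_d\times\mathfrak m_d}\frac{d\sigma\,d\sigma}{H_d}\la\Phi+\Big(\frac{\Phi d^2}N\Big)^{1/3}.
\]
In particular, the integrals of $H_1^{-1}$ and $H_1^{-1/2}$ over $\mathfrak m_1\times\mathfrak m_1$ are $\la\Phi$ and $\la\Phi^{1/2}$.
\end{lemma}

\begin{proof}
Let $Y=N/d^2$, and consider the lattice of points $(q,Y(d^2q\theta-a))$, indexed by $(q,a)\in\Z^2$. It has determinant $Y$. Let $h(\theta)$ be its first minimum, attained at a coprime pair $(q_1,a_1)$ with $q_1\ge1$. We use primes for the same objects attached to $\theta'$. If $H_d(\theta,\theta')\le Q$, the two lattices have points $(q,a)$ and $(q,a')$ of norm at most $Q$, with $q\ge1$ and $a\equiv a'\md d$.

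By symmetry we may assume $h(\theta')\le h(\theta)=h$. Fix $\theta$ and $Q$. We bound the measure of such $\theta'\in\mathfrak m_d$ with $H_d(\theta,\theta')\le Q$.

If $hQ\ge Y/2$, there are $O(Q^2/Y)$ choices of $(q,a)$. By \eqref{light} the measure is $\ll\min(1,\Phi Q^3/Y)\le Q(\Phi/Y)^{1/3}$.

If $hQ<Y/2$, the points of norm at most $Q$ in either lattice are multiples of the shortest one. So $(q,a)=u(q_1,a_1)$ and $(q,a')=u'(q_1',a_1')$, with $1\le u\le Q/h$. Given $u$, there are $\tilde O(1)$ choices of $u',q_1'$, and at most $(u',d)$ choices of $a_1'$ mod $d$. If there is any such choice, then $(u',d)$ divides $uq_1$ and $ua_1$, hence it divides $(u,d)$. As $\theta'\in\mathcal P_d(q_1',a_1',h)$, the measure is $\la\Phi h\sum_{u\le Q/h}(u,d)\la\Phi Q$.

We divide by $Q$ and sum over dyadic $Q$. The last claim follows from $\Phi\ge N^{-1/2}$ and Cauchy's inequality.
\end{proof}

For given real $\theta,\theta'$ and $k\ge1$, define the lattice
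\[
\Gamma_k=\{(n,n',N(n\theta-n'\theta'-h/k)):n,n',h\in\Z\}\supset\Gamma_1,\qquad\det\Gamma_k=N/k.
\]
Let $v_1$ be a shortest non-zero vector of $\Gamma_1$. As $|v_1|\le N^{1/3}$, its first two coordinates span a line $\ell\subset\mathbf R^2$. We say that a vector is \emph{on} or \emph{off} $\ell$ according to the position of $(n,n')$. Let $\mathcal N(K,R)$ be the number of pairs $(k,v)$ with $k\le K$, $v\in\Gamma_k$ off $\ell$, and $|v|\le R$.

\begin{lemma}\label{l:count}
Let $H_1=H_1(\theta,\theta')$, $1\le K,R\le N$ and $R_0=\min(H_1^{1/2},(N/K)^{1/3})$. Then
\[
\mathcal N(K,R)\la K\Big(\frac R{R_0}+\frac{R^2}{H_1}+\frac{KR^3}N\Big).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{basic}
\mathcal N(K,R)\la K\Big(1+\frac{R^2}{H_1}+\frac{KR^3}N\Big).
\end{equation}
The lattice $\Gamma_1^*$ consists of $u=(a-m\theta,a'+m\theta',m/N)$ with $a,a',m\in\Z$, and $\Gamma_k^*$ is given by $k|m$. A non-zero $u$ has $|u|\ge H_1/N$. If $0<|u|<1$, then $0<|m|<N$, so $u$ lies in $\tilde O(1)$ of the lattices $\Gamma_k^*$.

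If $|v_1|>R$, then $\Gamma_1(R)=1$. Using \eqref{lat2} twice,
\[
\sum_{k\le K}\Gamma_k(R)\la\frac{KR^3}N\Big(K+\Gamma_1^*\Big(\frac1{2R}\Big)\Big)\ll\frac{K^2R^3}N+K.
\]

Now let $|v_1|\le R$. If $k$ contributes to $\mathcal N(K,R)$, the minima of $\Gamma_k$ satisfy $\lambda_1\le|v_1|$ and $\lambda_2\le R$. A shortest non-zero $u_k\in\Gamma_k^*$ has $|u_k|\asymp k\lambda_1\lambda_2/N\ll K|v_1|R/N$, and by \eqref{lat1},
\[
\Gamma_k(R)\ll\frac{KR^2}{N|u_k|}+\frac{KR^3}N.
\]
The second term dominates if $|u_k|\ge1/(3R)$. Otherwise the integer $u_k\cdot v_1$ is zero. The lattice $\Gamma_1^*\cap v_1^\perp$ has determinant $\asymp|v_1|/N$, so it has $O(\varrho N/H_1+\varrho^2N/|v_1|)$ non-zero points of norm at most $\varrho$. The sum of $1/|u_k|$ over these $k$ is therefore $\la N/H_1+KR$. This proves \eqref{basic}, and the lemma for $R\ge R_0$.

If $R<R_0$, each counted pair $(k,v)$ gives the pairs $(k,sv)$, $1\le s\le R_0/R$, which are counted by $\mathcal N(K,R_0)$. Each of them arises $\tilde O(1)$ times, since $s$ divides its first two coordinates. By \eqref{basic}, $\mathcal N(K,R_0)\la K$, so $\mathcal N(K,R)\la KR/R_0$.
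\end{proof}

We now estimate bilinear sums. We apply Cauchy's inequality with the modulus either outside or inside the square, as is customary in Bombieri--Vinogradov theorems with an additive twist (compare \cite{Ma}).

\begin{proposition}\label{p:bilinear}
Let $1\le D\le Z^8$ and $1\le L\ll\sqrt N$. Let $(a_m)_{m\ge1}$ be finitely supported, and $b_n\la1$. Then
\[
\sum_{d\sim D}\int_{\mathfrak m_d}\Big|\sum_m\sum_{n\sim L}a_mb_ng_d(mn)w(mn)e(mn\theta)\Big|\,d\sigma\la\|a\|_2(NL\Delta)^{1/2}
\]
in each of the following cases.

(i) $D\ge2$, and
\[
\Delta=\frac DL\Big(\tau+\frac1{D^2}+\Phi^{1/2}+\Big(\frac DN\Big)^{1/3}\Big)+\frac{DL}N+\Phi+\Big(\frac{\Phi D^2}N\Big)^{1/3}.
\]

(ii) $L\ge3$, $D^4L\ll N$, and $\Delta=\Delta_0+\tau/G+\min(G,D)/(D^2L)$, where $G\ge1$ is arbitrary and
\[
\Delta_0=\frac1L\Big(\tau+\Phi^{1/2}+\Big(\frac{D^2}N\Big)^{1/3}\Big)+\frac{D^2L}N+\Phi.
\]

(iii) $L\ge3$, $D^4L\ll N$, $(b_n)$ is supported on primes, and $\Delta=\Delta_0+L^{-2}$.
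\end{proposition}

\begin{proof}
We may assume $m\le M=N/L$. We remove $w$ by the formula
$w(x)=\frac1{2\pi i}\int(N/x)^s\frac{ds}{s(s+1)}$ on the line $\re s=1/\log N$, at a cost of $\tilde O(1)$. It remains to estimate
\[
\Sigma=\sum_{d\sim D}\sum_{m\le M}\sum_{n\sim L}a_mb_ng_d(mn)\widehat{\sigma_d}(mn),
\]
where $\sigma_d$ are complex measures with $|\sigma_d|\le1_{\mathfrak m_d}\sigma$.

\emph{Case (i).} By \eqref{gbound} we may replace $g_d$ with the indicator function of one reduced class $c_d$ mod $d$. Then $|\Sigma|^2\la\|a\|_2^2D\sum_d\mathcal Q_d$, where
\[
\mathcal Q_d=\sum_{m\in\Z}\Omega(m/M)\Big|\sum_{n\sim L,\ mn\equiv c_d\md d}b_n\widehat{\sigma_d}(mn)\Big|^2.
\]
Open the square, and use \eqref{energy1} for $n=n'$ and \eqref{poisson} for $n\ne n'$. With \eqref{energy2} this gives
\begin{equation}\label{outside}
\frac D{NL}\sum_{d\sim D}\mathcal Q_d\la\frac{D\tau}L+\frac1{L^2}\sum_{d\sim D}\iint_{\mathfrak m_d\times\mathfrak m_d}\mathcal C_d(\theta,\theta')\,d\sigma\,d\sigma.
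\end{equation}
Here $\mathcal C_d$ counts the points of $\Gamma_d$ of norm at most $2L$ with $n,n'\sim L$, $n\ne n'$, $(n,d)=1$ and $d|n-n'$. It vanishes unless $d\le L$. Let $\lambda_i$ be the minima of the sublattice of $\Gamma_d$ given by $d|n-n'$. Its determinant is $N$.

Suppose $\lambda_2\le2L$. Let $(n_i,n_i',h_i)$, $i=1,2$, index independent vectors of norms $\lambda_1,\lambda_2$, and write
\[
n_1n_2'-n_2n_1'=dq,\qquad a=n_2'h_1-n_1'h_2,\qquad a'=n_2h_1-n_1h_2.
\]
Then $q$ is an integer, $a\equiv a'\md d$, $|q|\le2\lambda_1\lambda_2/d$, and by elimination
\[
|dq\theta-a/d|,\ |dq\theta'-a'/d|\le2\lambda_1\lambda_2/N.
\]
If $q\ne0$, this shows that $H_d(\theta,\theta')\le2\lambda_1\lambda_2/d$. If $q=0$, then $a$ or $a'$ is non-zero, so $\lambda_1\lambda_2\ge N/(2d)\ge N/(2L)$. Thus \eqref{lat1} gives $\mathcal C_d\ll L^2/(dH_d)+L^3/N$. By Lemma \ref{l:pairs}, this contributes the last three terms of $\Delta$ to \eqref{outside}.

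Suppose $\lambda_2>2L$ and $\mathcal C_d\ne0$. The counted points are multiples of one vector $z_d$ of the sublattice, so $\mathcal C_d\ll L/|z_d|$. The first two coordinates of $z_d$ are distinct, congruent mod $d$ and coprime to $d$. In particular $|z_d|\ge d/2$. Fix $\theta,\theta'$. If $z_d$ is on $\ell$, then $d$ divides the non-zero difference of the coordinates of the primitive integer vector of $\ell$. There are $\tilde O(1)$ such $d$. By Lemma \ref{l:count} with $K=2D$, the number of $d$ with $z_d$ off $\ell$ and $|z_d|\le R$ is $\la DR/R_0$; for $R>R_0$ this is trivial. So in this case
\[
\sum_d\mathcal C_d\la L/D+LD\big(H_1^{-1/2}+(D/N)^{1/3}\big).
\]
We integrate over $\mathfrak m_1\times\mathfrak m_1$ using Lemma \ref{l:pairs}, and obtain (i).

\emph{Cases (ii) and (iii).} Put $G=\infty$ in case (iii). We have $|\Sigma|^2\le\|a\|_2^2\mathcal Q$, where
\[
\mathcal Q=\sum_{d,d'\sim D}\sum_{n,n'\sim L}b_n\overline{b_{n'}}\sum_{m\in\Z}\Omega(m/M)g_d(mn)g_{d'}(mn')\widehat{\sigma_d}(mn)\overline{\widehat{\sigma_{d'}}(mn')}.
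\]
Let $t=(d,d')$ and $C=(n-n')(n-2n')(2n-n')$.

If $C=0$ or $t>G$, we bound the product of the two Fourier transforms by the sum of their squares. By \eqref{energy1}, \eqref{energy2} and \eqref{gbound},
\[
\sum_{m,n,d}\Omega(m/M)|g_d(mn)||\widehat{\sigma_d}(mn)|^2\la N\tau+L\ll N\tau.
\]
Fix $m,n,d$, where we may assume $|m|\le MN^\varepsilon$. By \eqref{gbound}, the sum of $|g_{d'}(mn')|$ over $d',n'$ with $C=0$ is $\la1$. The sum over those with $t>G$ is
\[
\la\sum_{t|d,\ t>G}\ \sum_{n'\sim L}|g_t(mn')|\la1+L/G.
\]
So these terms contribute $\tilde O(\tau/L+\tau/G)$ to $\mathcal Q/(NL)$.

In the other terms we open the Fourier transforms, and fix $\theta,\theta'\in\mathfrak m_1$. With $k=[d,d']$ and $\phi=n\theta-n'\theta'$, \eqref{poisson} bounds the sum over $m$ by a constant times
\[
M\sum_{h:\,|\phi-h/k|\le1/M}|c(h)|,\qquad c(h)=\frac1k\sum_{m\bmod k}g_d(mn)g_{d'}(mn')e(mh/k).
\]
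The coefficient $c(h)$ factors over $p|k$. The factor at $p|k/t$ is $O(1/p)$, and it is zero if $p|h$, as $g_p$ has mean zero. The factor at $p|t$ is $O((p,C)/p^2)$, because $mn$ and $mn'$ can both lie in the classes $1,2$ only if $p|C$. Therefore
\[
c(h)\la\frac{(t,C)}{dd'}\le\frac1k,\qquad\text{and } c(h)=0\text{ unless }(h,k/t)=1.
\]

For $(n,n')$ off $\ell$ we use $c(h)\la1/k$. These pairs contribute
$\la M\max_{K\le4D^2}\mathcal N(K,2L)/K$. By Lemmas \ref{l:count} and \ref{l:pairs}, the integral of this over $\mathfrak m_1\times\mathfrak m_1$ is $\la NL\Delta_0$.

Now fix $(n,n')$ on $\ell$. As $k\le4D^2$ and $D^4\ll M$, the fraction $h/k$ takes $O(1)$ values. Its reduced denominator is divisible by $k/t=(d/t)(d'/t)$, so there are $\tilde O(1)$ choices of $d/t$ and $d'/t$. The pair thus contributes
\[
\la\frac M{D^2}\sum_{t\le\min(G,2D)}(t,C)\la\frac{M\min(G,D)}{D^2}.
\]
There are $O(L)$ pairs on $\ell$, and at most one pair of distinct primes. As $NL=ML^2$, this proves (ii) and (iii).
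\end{proof}

\section{Cancelling out the main term}

For an integer $r\ge1$ and real $D\ge1$, let
\[
W=\sum_{d\le D,\ (d,r)=1}g_d,\qquad F(\theta)=\sum_{x\ge1,\ x\equiv1\md r}f(x)W(x)w(x)e((x-1)\theta).
\]
By \eqref{gbound}, $W(x)\la1$ for $3\le x\le N$. If $\sigma$ is admissible and $f=\Lambda$, then only proper prime powers contribute to $\int F\,d\sigma$, so
\begin{equation}\label{vanish}
\int F\,d\sigma\la\sqrt N.
\end{equation}

\begin{proposition}\label{p:positive}
Let $rD\le\sqrt N$, and $rD\le P$ if $f=\Lambda^\flat$. Suppose that $r\alpha$ is a rational with the reduced denominator $q\le D$, and $|\beta|\le D/(qN)$. Then
\[
\re F(\alpha+\beta)=\kappa(\alpha)K(\beta)+\tilde O(D^{3/2}N^{1/2}+\eta_fN),
\]
where $\kappa,K\ge0$. Moreover $K(\beta)\gg N$ for $|\beta|\le1/(10N)$, and $1/\kappa(\alpha)\la rq$ if $q$ is square-free and coprime to $2r$.
\end{proposition}

\begin{proof}
Split each $g_d$ into residue classes, and apply Proposition \ref{p:packet} to the point mass at $\alpha+\beta\in\mathcal P_{rd}(q,0,D)$. We get $F(\alpha+\beta)=\kappa(\alpha)e(-\beta)v(\beta)$ with the stated error. Here $\kappa(\alpha)$ is the mean of $1_{x\equiv1\md r}W(x)e((x-1)\alpha)$ over the units modulo a common period. The function
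\[
K(\beta)=\re e(-\beta)v(\beta)=\frac{N-1}{2N}\Big(1+\sum_{|k|\le N-1}\Big(1-\frac{|k|}{N-1}\Big)e(k\beta)\Big)
\]
has the required properties, as the tent function has a non-negative Fourier transform.

The contribution of each $g_d$ to $\kappa(\alpha)$ factors over primes. At $p|2r$ the factor does not depend on $d$, and $x-1$ runs over an additive subgroup. So the product $\kappa_0$ of these factors is non-negative, and it equals $1/\varphi(r)$ if $(q,2r)=1$. At $p\nmid2r$ the factor vanishes if $p^2|q$. It also vanishes if $p|d$ and $p\nmid q$, since $g_p$ has mean zero. Let $q'$ be the largest divisor of $q$ coprime to $2r$. Then $\kappa(\alpha)=0$ unless $q'$ is square-free, and only $d|q'$ contribute. All these $d$ occur in $W$, because $q\le D$. Summing over them replaces $W$ by $\prod_{p|q'}(1+g_p)$. Hence, for some integers $a_p$ not divisible by $p$,
\[
\kappa(\alpha)=\kappa_0\prod_{p|q'}\frac{3-2\cos(2\pi a_p/p)}{p+1}\ge\kappa_0\prod_{p|q'}\frac1{p+1}.\qedhere
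\]
\end{proof}

Take $r=1$. We integrate $\re F$, using Proposition \ref{p:positive} where $H\le D$ and Corollary \ref{c:major} where $H>D$.

\begin{corollary}\label{c:test}
Assume \eqref{standing}, $r=1$ and $1\le D\le Z^8$. Then
\begin{align*}
N\sigma\Big\{\|\theta\|\le\frac1{10N}\Big\}\la{}&\Big|\int F\,d\sigma\Big|+D^{3/2}N^{1/2}+\eta_fN+D\Big(\frac{N\tau}\Phi\Big)^{1/2}\\
&+N\int_{H>D}\frac{d\sigma}H+\sum_{d\le D}\int_{\mathfrak m_d\cap\{H>D\}}|S_d|\,d\sigma.
\end{align*}
\end{corollary}

We also need a preliminary bound in progressions. For an integer $r\ge1$ and $R,T\ge1$, let
\[
\mathcal A(r,R,T)=\{\alpha+\beta:\ qr\alpha\in\Z\text{ for some }1\le q\le R,\ |\beta|\le T/N\}.
\]

\begin{lemma}\label{l:apriori}
If $\sigma$ is admissible, every translate of $\mathcal A(r,R,T)$ has measure $\la R(r^2T/N)^{1/6}$.
\end{lemma}

\begin{proof}
It is enough to consider $\mathcal A(r,R,T)$ itself, with $r\le N$. Let $\mathcal B(r,R)$ be its subset for which the denominator of $r\alpha$ is square-free and coprime to $2r$. We first prove the bound for $\mathcal B(r,R)$. Put $X=N/(10T)$ and $D=(X/r^2)^{1/6}$. We may assume $D\ge2R$, as otherwise the bound is trivial.

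Form $F$ with $f=\Lambda$ and with $X$ in place of $N$. Use Proposition \ref{p:positive} where $H(r\theta;X/r)\le D$, and \eqref{pointwise} elsewhere. Since
\[
D^{3/2}X^{1/2}\le X^{3/4}(D/r)^{1/2}=X/(rD),
\]
the function $\re F$ is the sum of $\tilde O(X/(rD))$ and a non-negative function which is $\gg_\varepsilon N^{-\varepsilon}X/(rR)$ on $\mathcal B(r,R)$. Now \eqref{vanish} gives $\sigma(\mathcal B(r,R))\la R/D$, as required.

In general, write the denominator of $r\alpha$ as $q_1q_2$, where $q_2$ is the product of the primes not dividing $2r$ which divide it exactly once. Then $\alpha+\beta\in\mathcal B(rq_1,R/q_1)$. Summation over $q_1$ costs the factor
\[
\sum q_1^{-2/3}\le\prod_{p|2r}(1-p^{-2/3})^{-1}\prod_p\big(1+O(p^{-4/3})\big)\la1.\qedhere
\]
\end{proof}

\section{The energy of an admissible measure}

\begin{theorem}\label{t:energy}
Every admissible measure satisfies $\E_1(\sigma)\la N^{-10/43}$.
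\end{theorem}

Let $\nu$ be the distribution of $\theta-\theta'$ under $\sigma\times\sigma$. It is admissible, and $\widehat\nu=|\widehat\sigma|^2\ge0$. By \eqref{arcs}, we have to bound its mass near $0$. The positivity of $\widehat\nu$ will let us replace $\Lambda$ with $\Lambda^\flat$. The next lemma will let us use fewer moduli. It exploits the lack of additive relations between rationals with different denominators, a principle used for Fourier coefficients of sets in \cite{BM}.

\begin{lemma}\label{l:cycles}
Let $\sigma$ be admissible, $\E_1(\sigma)\le\tau$, and $m(Q)=\nu\{H\le Q\}$. For $1\le Q\le\sqrt N$,
\[
m(Q)^2\la QN^{-1/6}\big(N^{-1/6}+(\tau/N)^{1/8}\big)+Q^2(\tau/N)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal J(\xi)=\{\phi:H(\phi)\le Q,\ H(\phi-\xi)\le Q\}$. By Cauchy's inequality,
\begin{equation}\label{paths}
m(Q)^2\le\iint\sigma\big(\theta+\mathcal J(\theta'-\theta)\big)\,d\sigma(\theta)\,d\sigma(\theta').
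\end{equation}
For $\phi\in\mathcal J(\xi)$ write $\phi=a_1/q_1+\beta_1$ and $\phi-\xi=a_2/q_2+\beta_2$, with reduced fractions and $q_iT_i\le Q$, where $T_i=\max(1,N|\beta_i|)$. We assume $T_1\le T_2$, the other case being symmetric. Let $a/k=a_1/q_1-a_2/q_2$ in lowest terms, and $h=k\max(1,N\|\xi-a/k\|)$. Then
\[
H(\xi)\le h\le2kT_2\le2Q^2.
\]

Put $q_i=(q_1,q_2)s_i$. As $a_1s_2-a_2s_1$ is coprime to $s_1s_2$, we have $k=rs_1s_2$ and $(q_1,q_2)=qr$ for some integers $q,r$. Let $T$ be the power of two with $T_1\le T<2T_1$. Given $a/k$, there are $\tilde O(1)$ choices of $r,s_1,s_2,T$, and we fix one. As $(s_1,s_2)=1$, we can fix $\alpha_1,\alpha_2$ with $a/k=\alpha_1-\alpha_2$ and $rs_i\alpha_i\in\Z$. The number $a_1/q_1-\alpha_1=a_2/q_2-\alpha_2$ becomes an integer when multiplied by $qrs_1$ or by $qrs_2$, hence also when multiplied by $qr$. Furthermore,
\[
q^2\le\frac{Q^2}{r^2s_1s_2T_1T_2}\le\frac{4Q^2}{rTh}=:R^2.
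\]
So $\phi\in\alpha_1+\mathcal A(r,R,T)$. By Lemma \ref{l:apriori}, any translate of this set has measure $\la N^{-1/6}Qh^{-1/2}$. It is also covered by $O(rR^2T)=O(Q^2/h)$ arcs of length $1/N$.

We use the first bound for one fraction $a/k$ with the least $h$, and the second for the others. Distinct fractions give non-proportional points of norm $h$ in the lattice defining $H(\xi)$. So there are $O(Y^2/N)$ other fractions with $h\le Y$, and together they need $O(Q^4/N)$ arcs. By \eqref{arcs} and Cauchy's inequality,
\[
\sigma(\theta+\mathcal J(\xi))\la N^{-1/6}QH(\xi)^{-1/2}+Q^2(\tau/N)^{1/2}.
\]
Let $I=\sup_{1\le Q\le\sqrt N}m(Q)/\sqrt Q$. Then $\int H^{-1/2}d\nu\la I$, and \eqref{paths} gives
\[
m(Q)^2\la QN^{-1/6}I+Q^2(\tau/N)^{1/2}.
\]
We use this for $Q\le(N/\tau)^{1/4}$, and $m(Q)\le1$ for larger $Q$. It follows that $I^2\la N^{-1/6}I+(\tau/N)^{1/4}$, so $I\la N^{-1/6}+(\tau/N)^{1/8}$.
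\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
Let $A\ge1$ be the least number such that all admissible measures have energy $\E_1$ at most $\tau=AZ^{-10}$. Let $\sigma$ be admissible. We apply Corollary \ref{c:test} to $\nu$, with
\[
f=\Lambda^\flat,\qquad D=Z^{13/2},\qquad\Phi=Z^{-20},
\]
and show that every term on its right-hand side is $\la A^{1/2}Z^{33}$. This is immediate for the second, third and fourth terms.

Proposition \ref{p:packet} with $d=1$ and $Q=\sqrt N$ gives the same main term for $\Lambda$ and $\Lambda^\flat$. So the two sums $S_1(\theta)$ differ by $\tilde O(N^{3/4}+N/P)=\tilde O(Z^{33})$, uniformly in $\theta$. As $\widehat\nu\ge0$, $W\la1$ on the support of $\Lambda^\flat w$, and $\nu$ is admissible,
\[
\int F\,d\nu\la\sum_x\Lambda^\flat(x)w(x)\widehat\nu(x-1)=\sum_x\Lambda(x)w(x)\widehat\nu(x-1)+\tilde O(Z^{33})\la Z^{33}.
\]

We have $N^{-1/6}\le Z^{-7}$ and $(\tau/N)^{1/8}\le AZ^{-13/2}$. For $D\le Q\le\sqrt N$, Lemma \ref{l:cycles} gives
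\[
(m(Q)/Q)^2\la AZ^{-27/2}/Q+AZ^{-53/2}\ll AZ^{-20}.
\]
By a dyadic decomposition, the fifth term is $\la A^{1/2}Z^{33}$.

For the last term, split $d$ into dyadic ranges and use Proposition \ref{p:bilinear}(iii) with $L=P=Z^{10}$ and $a_m=\Lambda(m)1_{m\le N/P}$. Here $D^4L=Z^{36}$, $\Phi^{1/2}=(D^2/N)^{1/3}=Z^{-10}$ and $D^2L/N=Z^{-20}$. So $\Delta\ll AZ^{-20}$ in each range, and the last term is $\la A^{1/2}Z^{33}$.

By \eqref{arcs}, $\E_1(\sigma)\la A^{1/2}Z^{-10}$ for every admissible $\sigma$. Hence $A\la A^{1/2}$, and $A\la1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:dual}, we have to show that $N\sigma(\{0\})\la Z^{35}$ for admissible $\sigma$. We apply Corollary \ref{c:test} with $f=\Lambda$, the level $Z^8$, $\Phi=Z^{-21}$ and $\tau=\max(Z^{-10},\E_1(\sigma))$. By Theorem \ref{t:energy}, $\tau\la Z^{-10}$. With \eqref{vanish}, the first five terms are then $\la Z^{35}$. By \eqref{pointwise}, so is the contribution of $d\le Z^{11/2}$ to the last term. It remains to prove that
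\begin{equation}\label{goal}
\sum_{d\sim D}\int_{\mathfrak m_d\cap\{H>Z^8\}}|S_d|\,d\sigma\la Z^{35},\qquad D=Z^u,\quad\tfrac{11}2\le u\le8.
\end{equation}

We use Heath-Brown's identity (\cite{HB}, \cite[Proposition 13.3]{IK}): on $[1,N]$,
\[
\Lambda=\sum_{j=1}^4(-1)^{j-1}\binom4j\,(\mu1_{[1,N^{1/4}]})^{*j}*1^{*(j-1)}*\log.
\]
After a dyadic decomposition, it is enough to prove \eqref{goal} with $\Lambda$ replaced by a convolution of at most eight factors. The $i$-th factor is $\mu1_{[1,N^{1/4}]}$, $1$ or $\log$, restricted to $n_i\sim Z^{x_i}$, where $x_i\ge0$ and $\sum x_i=43-y$ with $y\ge0$.

(i) \emph{Some $x_i\ge16$.} This factor is $1$ or $\log$. Let $m\le Z^{27}$ be the product of the other variables. We split $g_d$ into residue classes and sum over $n_i$ by parts. By \eqref{gbound} and \eqref{vino}, for $H(\theta)>Z^8$ the sum over $d$ of the integrands is
\[
\la\sum_{d\sim D}\sum_{m\le Z^{27}}\min\Big(\frac N{dm},\frac1{\|dm\theta\|}\Big)\la\frac N{H(\theta)}+DZ^{27}\ll Z^{35}.
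\]

In the other cases, add to the list of the $x_i$ some auxiliary numbers in $[0,1]$ with the sum $y$. The sum of the list is now $43$.

(ii) \emph{Some sublist has the sum in $[14,27-u]$.} Let $n$ be the product of the variables which belong to it, and $m$ the product of the others. Then $n$ lies in $O(1)$ ranges $n\sim L$ with $Z^{14-y}\le L\ll Z^{27-u}$, and the coefficients of $m$ satisfy $\|a\|_2^2\la Z^{-y}N/L$. We apply Proposition \ref{p:bilinear}(i). Each of $\tau$, $D^{-2}$, $\Phi^{1/2}$, $(D/N)^{1/3}$ is $\la Z^{-10}$, and
\[
Z^{-y}D/L\le Z^{-6},\qquad DL/N\ll Z^{-16},\qquad(\Phi D^2/N)^{1/3}\le Z^{-16}.
\]
So $Z^{-y}\Delta\la Z^{-16}$, and we get the bound $NZ^{-8}=Z^{35}$.

(iii) \emph{Neither (i) nor (ii) holds.} Then all the numbers in the list are less than $14$. Place them in decreasing order into three boxes, each time into a box with the least sum. As $43>3\cdot14$, there is a first number $x$ which brings the sum $s$ of a box to $s+x\ge14$. Then $s>0$. So before this step every box is non-empty and has the sum at least $s\ge x$. Hence $4x\le3s+x\le43$. As (ii) fails, $s+x>27-u$. It follows that
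\[
7\le19-\tfrac32u<x\le\tfrac{43}4.
\]
In particular, $x$ is one of the $x_i$. We apply Proposition \ref{p:bilinear}(ii) with $n=n_i$, $L=Z^x$ and $G=Z^6$. We have $D^4L\le N$ and $\|a\|_2^2\la N/L$. Each of $\tau$, $\Phi^{1/2}$, $(D^2/N)^{1/3}$ is $\la Z^{-9}$, and $L\ge Z^7$. Finally,
\[
\frac{D^2L}N\le Z^{-16},\qquad\frac\tau G\la Z^{-16},\qquad\frac{\min(G,D)}{D^2L}\le\frac{(GD)^{1/2}}{D^2L}=Z^{3-3u/2-x}\le Z^{-16}.
\]
So $\Delta\la Z^{-16}$, and we again get the bound $Z^{35}$. This proves \eqref{goal} and Theorem \ref{t:main}. \qed

\section{Application: discrepancy}

By a standard argument (see \cite[Chapter 2]{Mo}), Theorem \ref{t:main} gives a quantitative form of the defining property of a van der Corput set.

\begin{corollary}
Suppose that $(x_{j+p-1}-x_j)_j$ is uniformly distributed mod $1$ for every prime $p\le n+1$. Then the discrepancy $D_J$ of $x_1,\dots,x_J$ satisfies
\[
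\limsup_{J\to\infty}D_J\ll_\varepsilon n^{-4/43+\varepsilon}.
\]
\end{corollary}

\begin{proof}
Fix an integer $h\ne0$. Pass to a subsequence of $J$ along which $J^{-1}\sum_{j\le J}e(hx_j)$ tends to some $c$, and the measures $J^{-1}|\sum_{j\le J}e(hx_j+j\theta)|^2d\theta$ converge weakly to some $\sigma$. By the assumption, $\sigma$ is admissible for $N=n+1$. Cauchy's inequality gives $\int|K^{-1}\sum_{k\le K}e(k\theta)|^2d\sigma\ge|c|^2$ for every $K$. Letting $K\to\infty$, we get $|c|^2\le\sigma(\{0\})\la n^{-8/43}$. The Erd\H os--Tur\'an inequality with $1\le h\le n$ completes the proof.
\end{proof}

\end{document}
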